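\documentclass[prb,aps,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vs}{\varsigma}
\newcommand{\wR}{\omega_{\rm R}}

\begin{document}

\title{Dynamic resonance fluorescence beyond the lifetime limit in solid-state cavity quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent\textbf{A two-level system driven by a strong optical pulse emits a series of side peaks in place of the two Mollow sidebands. This dynamic resonance fluorescence has been observed in quantum dots, with up to five pairs of peaks. However, spectra that include a cavity and phonons have had to be computed numerically, the effect has been thought to require a pulse shorter than the emitter lifetime, and the amount of light that the peaks can carry is unknown. Here we derive the side-peak spectrum in closed form for an emitter coupled to a cavity, free space and thermal phonons. The formula holds at large pulse area and weak coupling, with a proved error bound and without assuming a master equation or the regression theorem. It gives the position, height, visibility and time of appearance of the peaks. A resonant pulse of large area $\Theta$ produces at least $(1-o(1))\Theta/2\pi$ pairs of peaks for any ratio of pulse duration to lifetime. The photon number $N$ and visibility $\V$ of the peaks obey the sharp limit $N\le 1+\frac12\ln(1/\V)$. Finally, we construct pulses for which a single cavity mode collects one photon in arbitrarily many side peaks, with efficiency and visibility both approaching unity. Our results make the side peaks a candidate source of triggered multi-color single photons.}
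\end{abstract}

\maketitle

Resonance fluorescence (RF) of a two-level system (TLS) under strong continuous driving consists of the Mollow triplet~\cite{mollow}, whose lines are transitions between dressed states~\cite{cct}. A cavity changes the rates of these transitions~\cite{lmg} and can invert the emitter~\cite{quang}. In semiconductor quantum dots (QDs), the sidebands have been used to generate single photons~\cite{ulhaq}.

Under pulsed driving the dressed states become time dependent, and each sideband breaks into many peaks. This was first predicted for atoms~\cite{rf84,frz,lzr}. For QDs, Moelbjerg \textit{et al.}~\cite{moelbjerg} explained the peaks as interference between the two instants at which the pulse passes through a given Rabi frequency, and Gustin \textit{et al.}~\cite{gustin} predicted their asymmetry under detuning. Liu \textit{et al.}~\cite{liu} observed up to five pairs of peaks, as well as their time ordering, in a cavity quantum electrodynamic (cQED) system. Boos \textit{et al.}~\cite{boos} observed the peaks independently. Later studies addressed frequency-resolved correlations~\cite{bermudez}, the Stark-shifted photon emitted during phonon-assisted driving~\cite{jehle}, and the crossover from pulsed to continuous driving in a cavity~\cite{poortvliet}.

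Despite this progress, the spectra of solid-state devices are obtained by simulation, one set of parameters at a time. To our knowledge no controlled formula covers the cavity and the phonons together, and no general limit on the brightness or contrast of the peaks is known. The dynamic regime is also taken to require a pulse shorter than the lifetime~\cite{liu}. Here we derive such a formula, show that the lifetime requirement is unnecessary, and find the limit together with pulses that approach it.

\section{Principles of the strong-pulse limit}

In the frame of the laser, with $\hbar=1$, the driven QD is described by
\begin{equation}\label{H}
H(t)=\Delta\,\sigma^+\sigma^-+\frac{\Omega(t)}{2}(\sigma^++\sigma^-)+\sum_{j}\big[L_j^\dagger B_j(t)+L_jB_j^\dagger(t)\big].
\end{equation}
Here $\Delta$ is the exciton frequency minus the laser frequency, and $\Omega(t)$ is the real Rabi frequency at the emitter. A drive applied through the cavity enters in this way after the cavity field is displaced. The index $j={\rm c,b,p}$ labels the cavity, the background radiation and the phonons, with $L_{\rm c}=L_{\rm b}=\sigma^-$ and $L_{\rm p}=\sigma^+\sigma^-$. The reservoir fields are
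\begin{equation}
B_j(t)=\int d\omega\sqrt{\frac{J_j(\omega)}{2\pi}}\,e^{-i\omega t}b_j(\omega),\qquad [B_j(t),B_j^\dagger(s)]=C_j(t-s).
\end{equation}
The initial state $\Psi$ is the ground state of the TLS with all reservoirs in vacuum.

This form contains the usual cQED model exactly. A mode with coupling $g$, decay rate $\kappa$ and detuning $\Delta_{\rm c}$ from the laser corresponds to~\cite{garraway}
\begin{equation}\label{Jc}
J_{\rm c}(\omega)=\frac{g^2\kappa}{(\omega-\Delta_{\rm c})^2+\kappa^2/4}.
\end{equation}
Thermal phonons correspond to a vacuum reservoir with weight at both signs of the frequency~\cite{tamascelli}. A flat reservoir is represented by a Lorentzian of arbitrarily large width, on which none of our error constants depends.

We take the pulse duration as the unit of time and introduce one large parameter $\Lambda$, proportional to the pulse area $\Theta=\int\Omega\,dt$. Our assumptions are as follows.

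(i) $\Omega(t)=\Lambda f(t)$ and $\Delta=\Lambda d$, with $f$ and $d$ fixed. The envelope $f$ is smooth on $[0,1]$ and vanishes outside $(0,1)$. It has $f'>0$ on $(0,t_0)$, $f'<0$ on $(t_0,1)$ and $f''(t_0)<0$. If $d=0$, it is bounded below by a positive multiple of $t^3(1-t)^3$.

(ii) Each $J_j$ is a fixed integrable function of $\omega/\Lambda$, smooth away from zero, whose correlation function satisfies
\begin{equation}\label{memory}
\int|C_j(\tau)|\,d\tau=O(1),\qquad \int|\tau\,C_j(\tau)|\,d\tau=O(\Lambda^{-1}).
\end{equation}

Thus frequencies grow with $\Lambda$ while decay rates stay fixed. For the cavity, $\kappa$, $\Delta_{\rm c}$ and $g^2$ are proportional to $\Lambda$, so the Purcell rate $4g^2/\kappa$ is fixed. The rates need not be small, and the pulse may last any fixed number of lifetimes. The function $J_{\rm c}$ need not be Lorentzian unless we say so.

Our observable is the number of fluorescence photons per unit frequency in the cavity channel at time $t$. It is given exactly by
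\begin{equation}\label{n}
n(\omega,t)=\frac{J_{\rm c}(\omega)}{2\pi}\Big\|\int_0^t e^{i\omega u}\sigma^-(u)\Psi\,du\Big\|^2,
\end{equation}
where $\sigma^-(u)$ is the Heisenberg operator and $\omega$ is measured from the laser. At long times $n$ is the emitted spectrum.

The result will be expressed through the dressed states $|\pm\rangle$. Their splitting is $\wR=\sqrt{\Delta^2+\Omega^2}$, and their mixing angle $\vartheta\in[0,\pi]$ obeys $\cos\vartheta=\Delta/\wR$, with $\vartheta\equiv\pi/2$ if $\Delta=0$. Set $\alpha_\pm=(1\pm\cos\vartheta)/2$ and $J=J_{\rm c}+J_{\rm b}$. Likewise set $I=I_{\rm c}+I_{\rm b}$, where $I_j(\omega)={\rm Im}\int_0^\infty C_j(\tau)e^{i\omega\tau}d\tau$. The familiar dressed-state rates~\cite{cct,lmg} and level shift are
\begin{align}
\gamma_\pm&=\alpha_\pm^2J(\pm\wR)+\alpha_+\alpha_-J_{\rm p}(\pm\wR),\nonumber\\
\gamma_\phi&=\tfrac12\big[J(0)\sin^2\vartheta+J_{\rm p}(0)\cos^2\vartheta\big],\qquad
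\Gamma=\tfrac12(\gamma_++\gamma_-)+\gamma_\phi,\label{rates}\\
\delta&=\alpha_+^2I(\wR)-\alpha_-^2I(-\wR)+\alpha_+\alpha_-\big[I_{\rm p}(\wR)-I_{\rm p}(-\wR)\big]+I_{\rm p}(0)\cos\vartheta .\nonumber
\end{align}
We define the populations $p_\pm(t)$ by
\begin{equation}\label{pop}
\dot p_+=-\gamma_+p_++\gamma_-p_-,\qquad p_-=1-p_+,\qquad p_\pm(0)=\alpha_\mp(0).
\end{equation}
None of the functions in Eqs.~\eqref{rates} and \eqref{pop} depends on $\Lambda$.

\section{Closed-form spectrum of the dynamic RF}

Let $|\Delta|<|\omega|<\wR(t_0)$, and let $\pm$ denote the sign of $\omega$. The equation $\wR(t)=|\omega|$ has two solutions $t_1<t_2$. Write $p_k=p_\pm(t_k)$ and $w_k=1/|\dot\omega_{\rm R}(t_k)|$, and evaluate $\alpha_\pm$ at either time. Our main result, proved in Methods, is that for $t_2+\Lambda^{-1/4}\le t\le\Lambda^{1/4}$,
\begin{equation}\label{main}
n(\omega,t)=J_{\rm c}(\omega)\,\alpha_\pm^2\Big[p_1w_1+p_2w_2+2p_1\sqrt{w_1w_2}\,e^{-D}\sin\Phi\Big]+O(\Lambda^{-5/4}),
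\end{equation}
where
\begin{equation}\label{phase}
\Phi=\int_{t_1}^{t_2}\big(\wR+\delta-|\omega|\big)\,dt,\qquad D=\int_{t_1}^{t_2}\Gamma\,dt .
\end{equation}
The bracket is of order $\Lambda^{-1}$. The error is uniform when $|\omega|/\Lambda$ stays in a compact part of its open range. The allowed detection window includes the pulse and any fixed number of lifetimes after it.

The peaks lie at $\Phi=(2m+\frac12)\pi$ with integer $m$. For $\Delta=\delta=0$ this is the known interference condition~\cite{moelbjerg}. Equation~\eqref{main} adds the shifts caused by the cavity and the phonons, the absolute heights, and the visibility
\begin{equation}\label{vis}
\V(\omega)=\frac{2p_1\sqrt{w_1w_2}}{p_1w_1+p_2w_2}\,e^{-D}.
\end{equation}
The phase is even in $\omega$. To this order, therefore, the spectral asymmetry~\cite{gustin,liu} lies in the heights and visibilities, through $J_{\rm c}(\omega)$, $\alpha_\pm$ and $p_\pm$. The incoherent spectrum considered in Ref.~\onlinecite{liu} is also given by Eq.~\eqref{main}, after the replacement
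\begin{equation}\label{inc}
p_k\ \to\ p_k-\tfrac14\sin^2\vartheta(0)\,e^{-2\int_0^{t_k}\Gamma dt}.
\end{equation}

At the outer edge the two times merge. Put $\beta=|\ddot\omega_{\rm R}(t_0)/2|^{1/3}$ and $|\omega|=\wR(t_0)+\beta z$. For bounded $z$ and $1\le t\le\Lambda^{1/4}$ we obtain
\begin{equation}\label{airy}
n(\omega,t)=\frac{2\pi}{\beta^2}\,J_{\rm c}(\omega)\,\alpha_\pm^2(t_0)\,p_\pm(t_0)\,{\rm Ai}^2(z)+O(\Lambda^{-5/6}).
\end{equation}
The leading term is of order $\Lambda^{-2/3}$. It has the Airy shape known from satellite lines in collisional broadening~\cite{szudy}, and the reservoirs enter only through its prefactor.

\section{Time ordering of the emission}

The same derivation shows how the spectrum builds up. For $t\le t_1-\Lambda^{-1/4}$ we have $n=O(\Lambda^{-3/2})$. For $t_1+\Lambda^{-1/4}\le t\le t_2-\Lambda^{-1/4}$,
\begin{equation}\label{early}
n(\omega,t)=J_{\rm c}(\omega)\,\alpha_\pm^2\,p_1w_1+O(\Lambda^{-5/4}),
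\end{equation}
which has no fringes. The rising edge thus lays down a smooth band from the inside outwards. The falling edge then divides it into peaks from the outside inwards, and the peak at $\omega$ forms at $t_2(\omega)$. This is the order measured in Ref.~\onlinecite{liu}, and it holds for every pulse and reservoir satisfying (i) and (ii).

\section{Persistence of dynamic RF for long pulses}

The damping $D$ accumulates only between $t_1$ and $t_2$, and this interval shrinks to zero at the edge of the spectrum. The duration of the whole pulse is therefore not the relevant time.

To count the peaks, take $\Delta=0$, so that $p_\pm>0$, and $J_{\rm c}>0$. Since $d\Phi/d|\omega|=-(t_2-t_1)+O(\Lambda^{-1})$, one period of $\Phi$ spans a frequency interval of order one. Over this interval the prefactors in Eq.~\eqref{main} change by a relative amount $O(\Lambda^{-1})$. The modulation is of order $\Lambda^{-1}$ and exceeds the error, so every period contains a true local maximum of $n$. Across the sideband, $\Phi$ runs from $0$ to $\Theta+O(1)$. Letting the compact frequency range exhaust the sideband gives
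\begin{equation}\label{count}
\text{number of peaks on each side}\ \ge\ (1-o(1))\,\frac{\Theta}{2\pi},
\end{equation}
\textit{whatever the fixed ratio of pulse duration to lifetime}. Moreover, by Eq.~\eqref{airy}, the visibility of any fixed number of outer peaks tends to one.

A simple example is resonant driving in free space, with flat $J_{\rm c}=\gamma$ and no other reservoir. Then $p_\pm=1/2$ and $\Gamma=3\gamma/4$. For a symmetric pulse, $\V=e^{-3\gamma(t_2-t_1)/4}$. The peaks with $\V\ge v$ are those with $t_2-t_1\le(4/3\gamma)\ln(1/v)$. When this time is much shorter than the pulse, $\Phi\simeq|\ddot\Omega(t_0)|(t_2-t_1)^3/12$, and their number is
\begin{equation}\label{Mv}
M_v\simeq\frac{8}{81\pi}\,\frac{|\ddot\Omega(t_0)|}{\gamma^3}\,\ln^3\frac1v .
\end{equation}
The controlling parameter is the curvature of the pulse in units of $\gamma^3$.

As a rough extrapolation, take a Gaussian pulse of 150~ps intensity width and a lifetime of 70~ps, the two times in the quasi-static measurement of Ref.~\onlinecite{liu}. Equation~\eqref{Mv} then gives one peak with $\V\ge1/e$ for every $50\pi$ or so of area. This is consistent with the loss of resolved peaks in that measurement, and suggests that they return at higher power.

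\section{Brightness limit and single-photon side peaks}

We next ask how much light the peaks can carry. We treat the blue side and write $p=p_+$. The red side follows by exchanging the labels $\pm$. Let $r=\alpha_+^2J_{\rm c}(\wR)$ be the rate of emission into the detected sideband. Averaged over its fringes, the spectrum \eqref{main} beyond $\omega$ holds
\begin{equation}
N(\omega)=\int_{t_1}^{t_2}r\,p\,dt
\end{equation}
photons per pulse. For resonant driving in free space, $N=\gamma(t_2-t_1)/8$ and $\V\le e^{-3\gamma(t_2-t_1)/4}$. Hence $N\le\frac16\ln(1/\V)$ for all pulse shapes. A visibility of $0.9$ then allows fewer than $0.018$ photons.

This restriction can be lifted. If $p_1>0$, Eq.~\eqref{pop} gives $d\ln p/dt=-\gamma_+-\gamma_-+\gamma_-/p$, and therefore
\begin{equation}\label{Q}
Q(s,u)\equiv\sqrt{\frac{p(s)}{p(u)}}\;e^{-\int_s^u\Gamma dt}=\exp\Big[-\int_s^u\Big(\frac{\gamma_-}{2p}+\gamma_\phi\Big)dt\Big].
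\end{equation}
The inequality of arithmetic and geometric means, applied to Eq.~\eqref{vis}, gives $\V\le Q(t_1,t_2)$, with equality when $p_1w_1=p_2w_2$. The rate $\gamma_+$ has dropped out of Eq.~\eqref{Q}. Emptying the upper dressed state thus costs no visibility, whereas refilling it does. Using $r\le\gamma_+$ and $p(1-p)\le1/4$, we find
\begin{equation}\label{bound}
N\le p_1-p_2+\int_{t_1}^{t_2}\gamma_-(1-p)\,dt\le1+\frac14\int_{t_1}^{t_2}\frac{\gamma_-}{p}\,dt\le 1+\frac12\ln\frac1{\V}.
\end{equation}
This limit holds for all pulses, detunings and reservoirs satisfying (i) and (ii). It is sharp: for every $\V$ it is approached by a suitable pulse and photonic reservoir (see Methods).

The point $N=\V=1$ can be approached with the single mode \eqref{Jc}. We tune the laser above the exciton, $\Delta<0$, so that the TLS starts in $|+\rangle$, and place the cavity on the blue sideband. This is the arrangement used for cavity-assisted inversion~\cite{quang}. Choose a band $[\omega_a,\omega_0]$ with $\omega_a>|\Delta|$. Suppose that whenever $\wR$ lies in the band,
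\begin{equation}\label{eps}
\gamma_-,\ \ \gamma_\phi,\ \ \gamma_+-r\ \le\ \epsilon\,r,\qquad 0<\epsilon\le0.01 .
\end{equation}
In Methods we construct a pulse that gives, as $\Lambda\to\infty$, a number of peaks in the band proportional to $\Lambda$, with
\begin{equation}\label{source}
\V\ge1-\sqrt\epsilon\ \ \text{throughout the band},\qquad N(\omega_a)\ge1-2\sqrt\epsilon,\qquad P_1\ge1-3\sqrt\epsilon-11\,\epsilon\ln\frac1\epsilon .
\end{equation}
Here $P_1$ is the probability of finding exactly one photon in one specified wave-packet mode. The whole series of peaks is then a single photon in an almost pure state.

For the band $|\omega-\Delta_{\rm c}|\le\kappa/2$, with $|\Delta|$ and $\kappa$ at most $\Delta_{\rm c}/2$, Eq.~\eqref{rates} allows
\begin{equation}
\epsilon=O\Big(\frac{\kappa^2}{\Delta_{\rm c}^2}+\frac{\gamma_{\rm other}}{4g^2/\kappa}\Big),
\end{equation}
where $\gamma_{\rm other}$ bounds $J_{\rm b}$ and $J_{\rm p}$ at zero frequency and on $\pm[\omega_a,\omega_0]$. All three losses in Eq.~\eqref{source} thus vanish for a narrow cavity whose Purcell rate dominates the other channels.

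\section{Conclusions}

We have obtained the side-peak spectrum of dynamic RF in closed form for a TLS coupled to a cavity and phonons. It accounts for the multiple peaks, their unequal heights, the cavity filtering and the time ordering. It also shows that the peaks survive for pulses much longer than the lifetime. Their brightness and visibility obey a sharp limit, and shaped pulses place one photon in arbitrarily many peaks of nearly full visibility. This gives a concrete route to the multi-color single-photon source envisaged in Ref.~\onlinecite{liu}.

These results are theoretical and asymptotic. We have not evaluated the constants in the error terms, so we do not certify the accuracy at the areas of up to $14\pi$ reported in Ref.~\onlinecite{liu}. The central line and strong phonon coupling lie outside the analysis. Condition \eqref{eps} also calls for a larger Purcell factor and a better-resolved sideband than those devices provide.

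\section{Methods}

We write $\lesssim$ for an inequality up to a constant independent of $\Lambda$. The generator found below is that of the adiabatic weak-coupling limit~\cite{davies}. Convergence of multi-time correlations at weak coupling~\cite{dumcke}, error bounds in terms of moments of $C_j$~\cite{nathan}, and the field emitted in the one-excitation sector~\cite{joye} have been studied before. Convergence of correlations alone does not give Eq.~\eqref{main}, because the spectrum is itself only of order $\Lambda^{-1}$. We therefore estimate the vector in Eq.~\eqref{n} directly.

\medskip\noindent\textbf{Dressed frame and exact identities:}
With $|G\rangle$ and $|X\rangle$ the ground and exciton states, let
\[
|+,t\rangle=\sqrt{\alpha_+}\,|X\rangle+\sqrt{\alpha_-}\,|G\rangle,\qquad |-,t\rangle=\sqrt{\alpha_+}\,|G\rangle-\sqrt{\alpha_-}\,|X\rangle .
\]
Set $\varphi(t)=\int_0^t\wR\,du$ and $U_0=e^{-i\Delta t/2}\sum_\pm e^{\mp i\varphi/2}|\pm,t\rangle\langle\pm,0|$. In the basis at $t=0$ define $\vs=|-\rangle\langle+|$, $\Pi_\pm=|\pm\rangle\langle\pm|$ and $Z=\Pi_+-\Pi_-$. The coupling operators $\ell_j=U_0^\dagger L_jU_0$ are
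\begin{align}
\ell_{\rm c}=\ell_{\rm b}&=\alpha_+e^{-i\varphi}\vs-\alpha_-e^{i\varphi}\vs^\dagger+\tfrac12\sin\vartheta\,Z,\label{ell}\\
\ell_{\rm p}&=\tfrac12(1+\cos\vartheta\,Z)-\tfrac12\sin\vartheta\,\big(e^{-i\varphi}\vs+e^{i\varphi}\vs^\dagger\big).\nonumber
\end{align}
We write these as $\ell_j=\sum_{k=-1}^{1}\ell_{jk}e^{-ik\varphi}$.

Let $U$ be the full propagator. Then $W=U_0^\dagger U$ is generated by $H_{\rm na}+\sum_j(\ell_j^\dagger B_j+\ell_jB_j^\dagger)$. The nonadiabatic term $H_{\rm na}$ is a combination of $\dot\vartheta e^{-i\varphi}\vs$ and its adjoint, and has norm $O(1)$. Since $J_j$ is integrable, $W$ preserves the domain of every power of the boson number operator. All operator identities below are used on this domain.

For a $2\times2$ matrix $A$ define $E_t[A]=W^\dagger(t)AW(t)$, and let $\hat L_j(t)=E_t[\ell_j(t)]$ be the Heisenberg operator of $L_j$. Differentiation in $t$ verifies the input--output relation~\cite{diosi}
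\begin{equation}\label{io}
W^\dagger(t)B_j(v)W(t)=B_j(v)-i\int_0^tC_j(v-s)\hat L_j(s)\,ds .
\end{equation}
The same calculation for $b_{\rm c}(\omega)$ gives Eq.~\eqref{n}. The left side of Eq.~\eqref{io} commutes with $E_t[A]$. Hence
\begin{equation}\label{comm}
\big\|[B_j(v),E_t[A]]\big\|\le2\|A\|\,m(v-t),\qquad m(y)=\sum_j\int_y^\infty|C_j(\tau)|\,d\tau .
\end{equation}
By Eq.~\eqref{memory}, $m\lesssim1$ and $\int_0^\infty m\,dy\lesssim\Lambda^{-1}$.

Let $\dot E_t[A]$ denote the derivative at fixed $A$. Inserting Eq.~\eqref{io} into the Heisenberg equation gives
\begin{align}
\dot E_t[A]&=\mathcal D_t[A]+i\sum_j\Big\{E_t\big[[\ell_j^\dagger,A]\big]B_j(t)+B_j^\dagger(t)E_t\big[[\ell_j,A]\big]\Big\},\label{eom}\\
\mathcal D_t[A]&=iE_t\big[[H_{\rm na},A]\big]+\sum_j\int_0^t\!ds\,\Big\{C_j(t-s)E_t\big[[\ell_j^\dagger,A]\big]\hat L_j(s)-C_j^*(t-s)\hat L_j^\dagger(s)E_t\big[[\ell_j,A]\big]\Big\},\nonumber
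\end{align}
where $\ell_j$ and $H_{\rm na}$ are taken at time $t$. In particular $\|\mathcal D_t[A]\|\lesssim\|A\|$.

\medskip\noindent\textbf{Estimate of the quantum noise:}
Consider a vector $\chi=E_{t'}[A']\Psi$ with $\|A'\|\le1$. This includes $\Psi$ itself. Since $B_j\Psi=0$, Eq.~\eqref{comm} gives $\|B_j(v)\chi\|\le2m(v-t')$. We claim that for any matrix function $K$ on any interval,
\begin{equation}\label{noise}
\Big\|\int\dot E_t[K(t)]\,\chi\,dt\Big\|\lesssim\|K\|_1+\|K\|_2 ,
\end{equation}
where $\|K\|_1$ and $\|K\|_2$ are the $L^1$ and $L^2$ norms in time.

The terms with $\mathcal D_t$ and $B_j$ in Eq.~\eqref{eom} contribute $\lesssim\|K\|_1$. For the term with $B_j^\dagger$, put $Y_t=E_t[[\ell_j(t),K(t)]]$. One commutation gives
\[
\Big\|\int B_j^\dagger(t)Y_t\chi\,dt\Big\|^2=\iint dt\,ds\,\Big\{C_j(t-s)\langle Y_t\chi,Y_s\chi\rangle+\big\langle B_j(s)Y_t\chi,\,B_j(t)Y_s\chi\big\rangle\Big\}.
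\]
The first part is $\lesssim\|K\|_2^2$ by Young's inequality. The second is $\lesssim\|K\|_1^2$, because Eq.~\eqref{comm} implies $\|B_j(v)Y_t\chi\|\lesssim\|K(t)\|$. This proves Eq.~\eqref{noise}. For constant $K$ and $|t-s|\le1$ it yields
\begin{equation}\label{holder}
\big\|(E_t[A]-E_s[A])\chi\big\|\lesssim\|A\|\,|t-s|^{1/2}.
\end{equation}

\medskip\noindent\textbf{Correlation functions:}
Let $\chi$ and $\chi'$ be two such vectors with the same $t'$. Let $t'\le t\le1$ and $\|A\|\lesssim1$. In $\langle\chi,\dot E_t[A]\chi'\rangle$, the terms with $B_j$ and $B_j^\dagger$ are $O(m(t-t'))$. We make three replacements in the remaining term, writing $\tau=t-s$.

First, we replace $\hat L_j(s)$ by $E_t[\ell_j(s)]$. This operator acts directly on $\chi'$ in the first part of the integrand of $\mathcal D_t$, and on $\chi$ in the second. By Eq.~\eqref{holder} the error is $\lesssim\sum_j\int_0^\infty|C_j|\tau^{1/2}d\tau\lesssim\Lambda^{-1/2}$.

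Second, we replace $\ell_j(t-\tau)$ by $\sum_k\ell_{jk}(t)e^{-ik\varphi(t)+ik\wR(t)\tau}$. The difference is $\lesssim\tau+\min(1,\Lambda\tau^2)\lesssim\Lambda^{1/2}\tau$. After integration against $|C_j|$ the error is again $O(\Lambda^{-1/2})$.

Third, we extend the $\tau$ integral to infinity, with error $\lesssim m(t)\le m(t-t')$.

The outcome is
\begin{equation}\label{red}
\langle\chi,\dot E_t[A]\chi'\rangle=\sum_{q=-2}^{2}e^{iq\varphi(t)}\big\langle\chi,E_t[\mathcal L_t^{(q)}A]\chi'\big\rangle+O\big(\Lambda^{-1/2}+m(t-t')\big).
\end{equation}
The maps $\mathcal L_t^{(q)}$ and their time derivatives are bounded, by Eq.~\eqref{memory}. The term $H_{\rm na}$ contributes only to $q=\pm1$. Since $\int_0^\infty C_je^{i\omega\tau}d\tau=J_j/2+iI_j$, the $q=0$ map is
\[
\mathcal L_t^{(0)}A=\sum_{j,k}\Big\{J_j(k\wR)\Big(\ell_{jk}^\dagger A\ell_{jk}-\tfrac12\{\ell_{jk}^\dagger\ell_{jk},A\}\Big)+iI_j(k\wR)\big[\ell_{jk}^\dagger\ell_{jk},A\big]\Big\}.
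\]
Inserting Eq.~\eqref{ell} gives
\begin{equation}\label{gen}
\mathcal L^{(0)}\vs=-(\Gamma+i\delta)\vs,\qquad \mathcal L^{(0)}\Pi_+=-\gamma_+\Pi_++\gamma_-\Pi_- .
\end{equation}

Now let $A(t)$ solve $\dot A=-\mathcal L_t^{(0)}A$. The $q=0$ term then cancels in the derivative of $\langle\chi,E_t[A(t)]\chi'\rangle$. Each remaining term is $e^{iq\varphi}$ times a bounded function, whose derivative is bounded by Eq.~\eqref{eom}. After integration by parts it contributes $\lesssim\sup_{0\le a<b\le1}|\int_a^be^{iq\varphi}dt|$.

This supremum is $O(\Lambda^{-1/4})$. Indeed, outside intervals of length $\Lambda^{-1/4}$ at the ends of the pulse, assumption (i) gives $\wR\gtrsim\Lambda^{1/4}$. On each of the two monotone pieces the first-derivative test~\cite{stein} then applies. Thus $\langle\chi,E_t[A(t)]\chi'\rangle$ is constant on $[t',1]$ up to $O(\Lambda^{-1/4})$.

With Eq.~\eqref{gen} this gives, for $0\le s\le u\le1$ and up to $O(\Lambda^{-1/4})$,
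\begin{align}
\langle\Psi,E_u[\Pi_\pm]\Psi\rangle&=p_\pm(u),&
\langle\Psi,E_u[\vs]\Psi\rangle&=\tfrac12\sin\vartheta(0)\,e^{-\int_0^u(\Gamma+i\delta)dt},\label{one}\\
\langle E_s[\vs]\Psi,E_u[\vs]\Psi\rangle&=p_+(s)\,e^{-\int_s^u(\Gamma+i\delta)dt},&
\langle E_s[\vs^\dagger]\Psi,E_u[\vs^\dagger]\Psi\rangle&=p_-(s)\,e^{-\int_s^u(\Gamma-i\delta)dt}.\label{two}
\end{align}
For $\chi=\chi'=E_s[\vs]\Psi$, the quantity $\langle\chi,E_u[\Pi_+]\chi\rangle$ vanishes at $u=s$. To the same accuracy it follows the rate equation, in which it grows at a rate of at most $\gamma_-$. Hence
\begin{equation}\label{pair}
\big\|E_u[\vs]E_s[\vs]\Psi\big\|^2\le\int_s^u\gamma_-\,dt+O(\Lambda^{-1/4}).
\end{equation}

\medskip\noindent\textbf{Derivation of the spectrum:}
Take $\omega>0$ and define the $2\times2$ matrix $F(u)=\int_0^ue^{i\omega v}\ell_{\rm c}(v)\,dv$. Only the first term of $\ell_{\rm c}$ has stationary points. Its phase is $\psi(v)=\omega v-\varphi(v)$, with $\psi''(t_1)<0<\psi''(t_2)$. Ordinary stationary phase and the first-derivative test~\cite{stein} give
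\begin{equation}
F(u)=\sum_{k:\,t_k<u}a_k\vs+K(u),\qquad a_k=\alpha_+\sqrt{2\pi w_k}\;e^{i\psi(t_k)+(-1)^ki\pi/4},
\end{equation}
with
\[
\|K(u)\|\lesssim\Lambda^{-1}+\sum_{k=1,2}\frac{1}{\Lambda^{1/2}+\Lambda|u-t_k|}.
\]
On $[0,t]$ with $t\le\Lambda^{1/4}$, both $\|K\|_1$ and $\|K\|_2$ are $O(\Lambda^{-3/4})$. So is $K(t)$ when $|t-t_k|\ge\Lambda^{-1/4}$ for both $k$.

The vector in Eq.~\eqref{n} is $\mathcal A=\int_0^tE_u[dF(u)]\Psi$. Integrating by parts and using Eq.~\eqref{noise},
\begin{equation}\label{vector}
\mathcal A=\sum_{t_k<t}a_kE_{t_k}[\vs]\Psi+E_t[K(t)]\Psi-\int_0^t\dot E_u[K(u)]\Psi\,du=\sum_{t_k<t}a_kE_{t_k}[\vs]\Psi+O(\Lambda^{-3/4}).
\end{equation}
We take the squared norm and use Eq.~\eqref{two}. Since $a_k=O(\Lambda^{-1/2})$, the total error is $O(\Lambda^{-5/4})$. The cross term contains
\[
a_1^*a_2\,e^{-i\int_{t_1}^{t_2}\delta\,dt}=2\pi i\,\alpha_+^2\sqrt{w_1w_2}\;e^{-i\Phi},
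\]
whose real part is proportional to $\sin\Phi$. This proves Eqs.~\eqref{main} and \eqref{early}, and the bound for $t<t_1$. For $\omega<0$ the second term of $\ell_{\rm c}$ is resonant. Then $\vs^\dagger$, $-\alpha_-$ and $p_-$ replace $\vs$, $\alpha_+$ and $p_+$, and all phases are conjugated. Subtracting $|\langle\Psi,\mathcal A\rangle|^2$, evaluated with Eq.~\eqref{one}, gives Eq.~\eqref{inc}.

At the edge we use a single step, of height $F(1)$, at $t_0$. The remainder satisfies
\[
\|K(u)\|\lesssim\Lambda^{-1}+\min\big\{\Lambda^{-1/3},\ \Lambda^{-1}(u-t_0)^{-2}\big\},
\]
so $\|K\|_1+\|K\|_2\lesssim\Lambda^{-1/2}$. As in Eq.~\eqref{vector}, $\mathcal A=E_{t_0}[F(1)]\Psi+O(\Lambda^{-1/2})$. The standard expansion for two coalescing stationary points~\cite{cfu} gives
\[
F(1)=\frac{2\pi}{\beta}\,\alpha_+(t_0)\,e^{i\psi(t_0)}{\rm Ai}(z)\,\vs+O(\Lambda^{-2/3}).
\]
Taking the squared norm and using Eq.~\eqref{one} proves Eq.~\eqref{airy}. The red side is treated in the same way.

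\medskip\noindent\textbf{Construction of the pulses:}
We first prescribe the emission and then solve for the drive, as is done in single-photon shaping~\cite{vasilev}. Fix $\Delta<0$, a band on which $r>0$, and a target photon number $N$. Parametrize the pulse by $x\in[-1,1]$, with $\wR=\omega_0-(\omega_0-\omega_a)x^2$. All rates are then known even functions of $x$. Solve
\begin{equation}\label{design}
\frac{dp}{dx}=-\frac{N}{2r}\Big[\gamma_+-\gamma_-\frac{1-p}{p}\Big],\qquad p(-1)=1,\qquad \frac{dt}{dx}=\frac{N}{2rp},
\end{equation}
and set $\Omega=\sqrt{\wR^2-\Delta^2}$. Provided $p$ stays positive, this is a smooth pulse with one nondegenerate maximum, and $p$ obeys Eq.~\eqref{pop}. The band receives $\int rp\,dt=N$ photons. Also $p\,|dt/d\wR|=N/[4r(\omega_0-\omega_a)|x|]$ is even in $x$. Therefore $p_1w_1=p_2w_2$, and $\V=Q(t_1,t_2)$ at every frequency in the band.

We complete the pulse with smooth monotone ramps to $\Omega=0$, and rescale time so that its duration is one. The rates are bounded, so the ramps change $p$, $N$ and $\V$ by amounts of the order of their duration. We choose this duration as small as needed before letting $\Lambda\to\infty$.

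To prove that Eq.~\eqref{bound} is sharp, fix $\mu\ge0$ and a small $\eta>0$. Put $N=1-\eta+\mu$ and $x_0=\mu/N$. Take $J_{\rm b}=J_{\rm p}=0$ and $J_{\rm c}(0)=0$, so that $\gamma_+=r$ and $\gamma_\phi=0$. Choose $J_{\rm c}$ on the red side so that $\gamma_-=\gamma_+$ for $|x|<x_0$ and $\gamma_-=0$ otherwise. By Eq.~\eqref{design}, $p$ falls by $(1-\eta)/2$ in each outer interval. In the middle interval it stays between $1/2$ and $(1+\eta)/2$. Thus $p\ge\eta/2$ throughout, and at the edge of the band
\[
\ln\frac1\V=\int_{-x_0}^{x_0}\frac{N\,dx}{4p^2}\ \longrightarrow\ 2\mu,\qquad N\to1+\mu\qquad(\eta\to0).
\]
For each $\eta$, smoothing the steps of $J_{\rm c}$ changes these values arbitrarily little. A smooth, compactly supported $J_{\rm c}$ satisfies (ii), so the limit is approached for every $\V$.

Under condition \eqref{eps}, choose instead $N=(1-\sqrt\epsilon)/(1+\epsilon)>1-2\sqrt\epsilon$. Equation~\eqref{design} gives $p\ge\bar p(x)\equiv1-N(1+\epsilon)(1+x)/2$, and $\bar p(1)=\sqrt\epsilon$. Let $Q_0$ be the value of $Q$ between $x=-1$ and $x=1$. Using $\bar p$ as the integration variable, we obtain
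\begin{equation}\label{ests}
\ln\frac1{Q_0}\le\epsilon\int_{\sqrt\epsilon}^1\Big(\frac1{2\bar p^2}+\frac1{\bar p}\Big)d\bar p<\sqrt\epsilon,\qquad
\int r\sqrt p\,dt\le2,\qquad \int\gamma_-\,dt\le\frac\epsilon2\ln\frac1\epsilon .
\end{equation}
Since $\V\ge Q_0$ in the band, this proves the first two bounds in Eq.~\eqref{source}. The inequalities are strict, which leaves room for the ramps. The number of peaks is proportional to $\Lambda$ by the argument leading to Eq.~\eqref{count}.

\medskip\noindent\textbf{Single-photon probability:}
Let $h=h_0e^{i\varphi}$, where $h_0$ is smooth, independent of $\Lambda$, and supported in the time interval $|x|\le1$. Define the mode $b=\int\xi^*(\omega)b_{\rm c}(\omega)\,d\omega$ by
\[
\int\xi^*(\omega)\sqrt{J_{\rm c}(\omega)/2\pi}\;e^{i\omega u}\,d\omega=h(u).
\]
For the Lorentzian \eqref{Jc}, Plancherel's theorem gives
\[
\|\xi\|^2=\frac{\|(-i\partial_u-\Delta_{\rm c})h\|_2^2+\kappa^2\|h\|_2^2/4}{g^2\kappa}\ \longrightarrow\ \int\frac{|h_0|^2}{J_{\rm c}(\wR)}\,du .
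\]
We let $h_0$ approximate $\alpha_+J_{\rm c}(\wR)\sqrt{p/N}\,e^{i\int_0^u\delta\,dt}$ in $L^2$ on that interval. The mode is then normalized to arbitrary accuracy, and $\alpha_+|h_0|$ approximates $r\sqrt{p/N}$.

After the pulse, the analogue of Eq.~\eqref{io} reads $W^\dagger bW=b-i\int h\hat L_{\rm c}\,du$. As in Eq.~\eqref{comm}, it implies $[b,\hat L_{\rm c}(u)]=i\int_0^uh(s)[\hat L_{\rm c}(s),\hat L_{\rm c}(u)]\,ds$. Therefore
\[
W^\dagger bW\Psi=-i\int h\hat L_{\rm c}\Psi\,du,\qquad
W^\dagger b^2W\Psi=-2\iint_{s<u}h(u)h(s)\,\hat L_{\rm c}(u)\hat L_{\rm c}(s)\Psi\,ds\,du .
\]
Insert Eq.~\eqref{ell}. By Eq.~\eqref{holder}, the vectors $E_u[A]\Psi$ and $E_u[A]E_s[A']\Psi$ are H\"older continuous in $u$ and $s$, uniformly in $\Lambda$. Every term that retains an oscillating factor thus tends to zero, as one sees by dividing the integration domain into small cells. We may consequently replace $h\hat L_{\rm c}$ by $\alpha_+h_0E_u[\vs]$.

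Equations \eqref{two} and \eqref{Q} now give, in the limit,
\[
\langle b^\dagger b\rangle=\frac2N\iint_{s<u}r(s)p(s)\,r(u)p(u)\,Q(s,u)\,ds\,du\ \ge\ NQ_0>1-3\sqrt\epsilon .
\]
Equations \eqref{pair} and \eqref{ests} give
\[
\langle b^{\dagger2}b^2\rangle\le\frac1{N^2}\Big(\int r\sqrt p\,dt\Big)^4\int\gamma_-\,dt\le\frac{8\epsilon}{N^2}\ln\frac1\epsilon<11\,\epsilon\ln\frac1\epsilon ,
\]
where we used $N>0.89$. For a photon number $k$, the quantity $k-k(k-1)$ equals one at $k=1$ and is nonpositive otherwise. Hence $P_1\ge\langle b^\dagger b\rangle-\langle b^{\dagger2}b^2\rangle$, which is the last bound in Eq.~\eqref{source}.

\end{document}
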